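\documentclass[aps,pre,eqsecnum,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}
\newcommand{\dd}{{\rm d}}

\begin{document}
\title{Maximal shell effect of triangular orbits in convex billiards
and cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how strongly periodic orbits with three reflections can
modulate the level density of a smooth, positively curved billiard at
large wave number $k$. In the plane their contribution is at most of
order $k^{2/3}$, and we derive an explicit trace formula for this term
which holds however degenerate the orbits are. The bound is attained
by $C_{3v}$-symmetric billiards that are arbitrarily close, in shape
and curvature, to the circle-to-triangle billiard of Arita and Brack
at its bifurcation point. That bifurcation itself gives $k^{1/3}$,
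with a cubic normal-form coefficient which we obtain in closed form,
and the circle gives $k^{1/2}$. The shell effect of the new billiards
exceeds those of both the circle and the equilateral triangle by a
power of $k$. Analytic boundaries come arbitrarily close to the
exponent $2/3$ but never reach it. In dimension $d\geq3$ the maximal
order is $k^{d-3/2}$, that of the spherical cavity.
\end{abstract}

\maketitle

\section{Introduction}

Periodic orbit theory expresses the oscillating part of a quantum
level density as a sum over closed classical paths, the shortest of
which govern the gross shell structure \cite{Gutz,BB,BrackText}. In a
planar billiard, an isolated non-degenerate orbit contributes an
amplitude of order $k^0$ to the density in the wave number $k$. A
rational torus of the circular billiard contributes $k^{1/2}$.

At a bifurcation the amplitude grows with a power of $k$ that is fixed
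by the normal form \cite{Ozorio,Schom,BKS}. Arita and Brack \cite{AB}
found a striking example in a family of billiards joining the circle
to the equilateral triangle. Midway, the low-lying levels bunch more
strongly than at either integrable end. They traced this to a
codimension-two bifurcation of the triangular orbit, fitted its
normal-form parameters numerically, and pointed out that the effect
increases as these parameters decrease. Related enhancements were
later found for tetrahedral shapes \cite{Tetra}. This raises the
question of how far the effect can be pushed by a choice of boundary,
and whether it can beat the integrable limits as $k\to\infty$.

Three-periodic orbits are known to have measure zero
\cite{Rychlik,Wojt,Vorobets} and, in the plane, Hausdorff dimension at
most one \cite{MZ}. A proof of measure zero for all periods in the
plane has recently been announced \cite{HHZ}. Measure zero limits the
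amplitude only to $o(k)$. In the other direction, Eswarathasan,
Polterovich and Toth \cite{EPT} proved that clean one-parameter
families force fluctuations of order $k^{1/2}$ in the counting
function. When all orbits are admitted, no exponent below $1$ bounds
these fluctuations for every convex billiard \cite{LT}, and long
orbits can be degenerate to arbitrarily high order \cite{Callis}. To
our knowledge, the largest exponent available to triangular orbits
has not been determined.

In this paper we find that exponent in every dimension. In the plane
it is $2/3$, and a small symmetric modification of the billiard of
Ref.~\cite{AB} attains it. Two classical ideas enter. Wojtkowski's
curvature identity, and his observation that it cannot hold on an open
set of orbits \cite{Wojt}, underlie Secs.~\ref{sec:second} and
\ref{sec:third}. Moving the vertices of a polygon along its exterior
bisectors, as we do in Sec.~\ref{sec:family}, is the method of
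Baryshnikov and Zharnitsky \cite{BZ} for constructing families of
periodic orbits.

\section{Shell Structure of Convex Billiards}

\subsection{The model systems}

Throughout, a billiard is a bounded convex domain
$\Omega\subset\mathbb{R}^d$ whose boundary is $C^\infty$ with positive
principal curvatures. Its Dirichlet eigenvalues are $k_j^2$, and we
put $n=d-1$. The planar family of Ref.~\cite{AB} has the boundary
$R(\theta)$ defined by
\begin{equation}
R^2+\frac{2\sqrt{3\alpha}}{9}\,\frac{R^3}{R_0}\cos3\theta=R_0^2 .
\label{eq:shape}
\end{equation}
We write $\Omega_0$ for its member with $\alpha=11/27$, where the
equilateral orbit 3A bifurcates. Its curvature is positive: at a flat
point the tangent would meet the closed curve at least four times,
counted with multiplicity, which is impossible for a cubic.

\subsection{Contribution of the triangular orbits}

To select a range of orbit lengths, take a real function
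$\chi\in C_c^\infty(0,\infty)$ and define the filtered level density
\begin{equation}
g_\chi(k)=\sum_j\rho(k-k_j),\qquad
\rho(k)=\frac1\pi\int_0^\infty\chi(t)\cos kt\,\dd t .
\label{eq:filter}
\end{equation}
The filter removes the smooth part and multiplies an oscillation
$\cos(kL+{\rm const})$ by $\chi(L)$.

Let $L(s)$ be the perimeter of the triangle with vertices
$s=(s_1,s_2,s_3)\in(\partial\Omega)^3$. Its critical points are the
triangular orbits, each appearing in six orderings. For such an orbit,
$\varphi_i$ denotes the reflection angle at the vertex $P_i$, measured
from the normal, $\ell_i$ the opposite side, and $r$ the inradius. We
abbreviate
\begin{equation}
c_i=\cos\varphi_i,\qquad t_i=\tan\varphi_i,\qquad
\Pi=\ell_1\ell_2\ell_3 .
\end{equation}
The contribution of these orbits to $g_\chi$ is the three-reflection
term of the Balian--Bloch expansion,
\begin{equation}
\delta g_3(k)=-\frac1\pi\Re\left[
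\Bigl(\frac{k}{2\pi i}\Bigr)^{3n/2}
\int\mathcal{A}(s,k)\,e^{ikL(s)}\,\dd s\right].
\label{eq:BB}
\end{equation}
The amplitude $\mathcal{A}\sim\mathcal{A}_0+\mathcal{A}_1/k+\cdots$ is
smooth. It is supported where the vertices are distinct and
$L\in{\rm supp}\,\chi$, and on the orbits
\begin{equation}
\mathcal{A}_0=\chi(L)\,\frac{L\,c_1c_2c_3}{3\,\Pi^{n/2}} .
\label{eq:A0}
\end{equation}
No non-degeneracy is assumed. If no other periodic orbit and no closed
boundary geodesic has its length in ${\rm supp}\,\chi$, then
$g_\chi=\delta g_3+O(k^{-\infty})$ for the exact spectrum. The
derivation is recalled in Appendix~\ref{app:trace}.

\subsection{Statement of the results}

We call a triangular orbit \emph{resonant} if the linearized third
iterate of the billiard map at it is the unit matrix. Let $\Sigma$ be
the set of resonant triangles, each counted once. We shall prove the
following.

\medskip\noindent
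(I) In every planar billiard, $\Sigma$ lies on finitely many smooth
arcs in the space of triangles and, with $s_i$ the arc length,
\begin{equation}
\delta g_3(k)=-\frac{\Gamma(\frac13)}{\sqrt3\,\pi^2}\,k^{2/3}
\int_\Sigma\chi(L)\,L\sin(kL)
\left|\frac{c_1c_2c_3}{r}\,\dd s_1\dd s_2\dd s_3\right|^{1/3}
+o(k^{2/3}).
\label{eq:main}
\end{equation}
On an arc with parameter $\eta$, the line element
$|\dd s_1\dd s_2\dd s_3|^{1/3}$ means
$|\dot s_1\dot s_2\dot s_3|^{1/3}\dd\eta$. In particular
$\delta g_3=O(k^{2/3})$. If the boundary is real analytic, $\Sigma$ is
finite and $\delta g_3=o(k^{2/3})$.

\medskip\noindent
(II) Every $C^2$ neighborhood of $\Omega_0$ contains a
$C_{3v}$-symmetric billiard whose exact spectrum satisfies
\begin{equation}
g_\chi(k)=-A\,k^{2/3}\sin kL_*+o(k^{2/3}),\qquad A>0 .
\label{eq:optimal}
\end{equation}
Here $L_*$ is the length of a triangular orbit, and $\chi$ is any
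sufficiently narrow filter equal to $1$ near $L_*$. For each integer
$m\geq7$ the neighborhood also contains a real-analytic
$C_{3v}$-symmetric billiard for which, in the same sense,
\begin{equation}
g_\chi(k)=k^{2/3-1/m}\bigl[A_m\sin(kL_*+\phi_m)+o(1)\bigr],
\qquad A_m>0 .
\label{eq:analytic}
\end{equation}

\medskip\noindent
(III) For $d\geq3$ every billiard has $\delta g_3=O(k^{d-3/2})$, and
the ball attains this order.

\section{Classical Triangular Orbits}

\subsection{Second variation of the length}
\label{sec:second}

Fix a triangular orbit, labeled counterclockwise in its plane. Near
$P_i$ we describe the boundary by its height $f_i(u_i,y_i)$ above the
tangent space, measured inward. Here $u_i$ is the counterclockwise
tangential coordinate in the plane of the orbit, and
$y_i\in\mathbb{R}^{d-2}$ is perpendicular to that plane. For $d=2$ the
$y_i$ are absent. We use the scaled variables
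\begin{equation}
z_i=\ell_ic_iu_i,\qquad z_i'=\ell_iy_i .
\end{equation}
By Appendix~\ref{app:length}, the quadratic Taylor term of $L$ is
\begin{equation}
Q=\frac{(z_1+z_2+z_3)^2-|z_1'+z_2'+z_3'|^2}{2\Pi}
+2\sum_ic_i\bigl(f_i^*-f_i^{(2)}\bigr),\qquad
f_i^*=\frac{c_i^3}{L}u_i^2+\frac{L\ell_i}{4\Pi c_i}|y_i|^2,
\label{eq:Q}
\end{equation}
where $f_i^{(2)}$ is the quadratic part of $f_i$. The Hessian $H$ thus
consists of the $n\times n$ blocks
\begin{equation}
H_{ij}=G+\delta_{ij}E_i,\qquad
G=\Pi^{-1}{\rm diag}(1,-1,\dots,-1),
\label{eq:H}
\end{equation}
and $E_i=0$ exactly when $f_i^{(2)}=f_i^*$.

Since $G$ is invertible, ${\rm rank}\,H\geq n$. If equality holds, the
block rows $(G+E_1,G,G)$ and $(G,G+E_2,G)$ span the same space. They
have the same invertible last block, so they are equal and
$E_1=E_2=0$. In the same way $E_3=0$. The kernel of $H$ consists of
the periodic solutions of the linearized billiard map, so rank $n$ is
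equivalent to resonance. We conclude that a non-resonant orbit has
${\rm rank}\,H\geq n+1$, while a resonant one has $f_i^{(2)}=f_i^*$
and the kernel
\begin{equation}
K=\{z_1+z_2+z_3=0,\ z_1'+z_2'+z_3'=0\}.
\end{equation}
In the plane, resonance amounts to Wojtkowski's identity for the
curvatures,
\begin{equation}
\kappa_iL=2\cos^3\varphi_i\qquad(i=1,2,3).
\label{eq:wojt}
\end{equation}
In particular, \emph{a resonant orbit of a planar billiard is
determined by its length and one vertex}, since these fix the
reflection angle.

For an equilateral orbit of circumradius $R_c$, Eq.~(\ref{eq:wojt})
reads $\kappa R_c=1/4$. In units of $R_c$, the curve (\ref{eq:shape})
is $x^2+y^2+\beta(x^3-3xy^2)=1+\beta$, with
$\alpha=27\beta^2(1+\beta)/4$ and $R_0^2=(1+\beta)R_c^2$. Its
curvature at $(1,0)$ is $(2-6\beta)/(2+3\beta)$. Hence 3A is resonant
at $\beta=2/9$, that is, at $\alpha=11/27$ and $R_c=3R_0/\sqrt{11}$,
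in agreement with Ref.~\cite{AB}.

\subsection{A cubic term that no boundary can remove}
\label{sec:third}

Let $C$ be the cubic Taylor term of $L$ at a resonant orbit. For
cyclic $(i,j,l)$, put
\begin{equation}
D_i=\frac{\partial}{\partial z_l}-\frac{\partial}{\partial z_j}.
\end{equation}
For $d\geq3$, define $D_i'$ in the same way with one fixed component
of $z'$. These are derivatives along $K$ which leave the $i$th vertex
at rest. A product containing one for each $i$ therefore annihilates
every function of a single vertex. The third derivatives of the
boundary enter $C$ only through such functions, so they drop out.
What remains is computed in Appendix~\ref{app:length}:
\begin{gather}
D_1D_2D_3C=\tau_0=\frac{6r}{\Pi^2},\label{eq:tau0}\\
D_iD_j'D_l'C=\tau_1=-\frac{L(t_1+t_2+t_3)}{\Pi^2},\qquad
D_iD_jD_l'C=D_1'D_2'D_3'C=0 .\label{eq:tau1}
\end{gather}
Neither $\tau_0$ nor $\tau_1$ can vanish. In particular, $C$ is never
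identically zero on $K$.

\subsection{Families of resonant triangles}
\label{sec:family}

Although the cubic term is always present, the length can be constant
along a whole curve of resonant orbits. Start from any non-degenerate
planar triangle, with no boundary given yet. Let $\bm{T}_i$ be the
counterclockwise unit vector perpendicular to the interior bisector at
$P_i$, and solve
\begin{equation}
\frac{\dd P_i}{\dd\eta}=\frac{\zeta_i}{\ell_ic_i}\,\bm{T}_i,
\qquad(\zeta_1,\zeta_2,\zeta_3)=(1,1,-2).
\label{eq:flow}
\end{equation}
For small $|\eta|$ the vertices trace three regular analytic arcs,
which we take as mirrors. Every triangle $\Delta(\eta)$ of the
solution obeys the reflection law at these mirrors. It is thus a
critical point of $L$, and the perimeter is a constant $L_*$.

Differentiating $\nabla L=0$ along the family gives $H\zeta=0$.
Because $\sum\zeta_i=0$, Eq.~(\ref{eq:H}) reduces this to
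$E_i\zeta_i=0$. Hence all $E_i$ vanish, and \emph{every $\Delta(\eta)$
is resonant}. By (\ref{eq:wojt}) the three mirrors have positive
curvature. In the circle all vertices advance in the same sense,
whereas here one moves against the other two.

\section{Semiclassical Analysis}

In this section and the next, $d=2$.

\subsection{Reduction of the trace integral}

We split (\ref{eq:BB}) by a finite partition of unity. Patches without
critical points are negligible. Near a non-resonant orbit, stationary
phase applies in at least two variables, uniformly in the third, and
gives $O(k^{1/2})$.

Near a resonant orbit we use the variables $z_1$, $z_2$ and
$w=z_1+z_2+z_3$, so that $Q=w^2/2\Pi$. Let $F(z_1,z_2)$ be the value
of $L$ at its stationary point in $w$. That point has $w=O(z^2)$, so
\begin{equation}
F=L(0)+C|_K+O(z^4).
\label{eq:F}
\end{equation}
The $w$ integral gives the factor $(2\pi i\Pi/k)^{1/2}$, and at the
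orbit $\dd s=\dd w\,\dd z_1\dd z_2/(\Pi c_1c_2c_3)$. The six orderings
together contribute
\begin{equation}
-\frac{kL}{\pi^2\Pi}\,\Im\int\psi\,e^{ikF}\,\dd z_1\dd z_2+O(1).
\label{eq:reduced}
\end{equation}
Here $L$ and $\Pi$ refer to the reference orbit, $\psi$ is smooth with
small support, and $\psi(0)$ is $\chi(L)$ times the value of the
partition function.

We shall also use a standard scaling rule. Suppose that $F-F(0)$ is a
quasi-homogeneous polynomial $F_0$ of degree one, with weights
$\nu_1,\nu_2$, plus terms of higher weight. If the origin is the only
real critical point of $F_0$, then
\begin{equation}
\int\psi\,e^{ikF}=k^{-\nu_1-\nu_2}e^{ikF(0)}
\Bigl[\psi(0)\int e^{iF_0}+o(1)\Bigr].
\label{eq:scaling}
\end{equation}
Indeed, after rescaling by $k^{-\nu_1},k^{-\nu_2}$ the integrand
converges locally uniformly. Integration by parts bounds the shell of
weighted size $2^j$ by $O(2^{-j})$, uniformly in $k$.

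\subsection{The term of order $k^{2/3}$}
\label{sec:airy}

By (\ref{eq:tau0}) there are linear coordinates $(\xi,\eta)$ on $K$
with $F_{\xi\xi\xi}(0)\neq0$. We now use the cubic normal form and the
uniform Airy expansion (Theorems 7.5.13 and 7.7.18 of
Ref.~\cite{Horm}). There is a smooth change of variable
$X=X(\xi,\eta)$ such that
\begin{gather}
F=\tfrac13X^3+p(\eta)X+q(\eta),\label{eq:fold}\\
\int\psi\,e^{ikF}\dd\xi
=k^{-1/3}e^{ikq(\eta)}\,\Psi(\eta)\,
{\rm Ai}\bigl(k^{2/3}p(\eta)\bigr)+O(k^{-1/2})
\label{eq:airy}
\end{gather}
uniformly in $\eta$. The function $\Psi$ is smooth, and where $p=0$ it
equals $2\pi\psi|\partial\xi/\partial X|$ at $X=0$. The ${\rm Ai}'$
term has been absorbed in the error by means of
${\rm Ai}'(x)=O((1+|x|)^{1/4})$. Since ${\rm Ai}$ is bounded,
Eq.~(\ref{eq:reduced}) is $O(k^{2/3})$.

Next we integrate over $\eta$. As ${\rm Ai}$ tends to zero at
$\pm\infty$, dominated convergence shows that the set $p\neq0$
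contributes $o(k^{2/3})$. So does the set $\{p=0,\ q'\neq0\}$, by the
Riemann--Lebesgue lemma on each interval where $q'\neq0$. Only
$S=\{p=q'=0\}$ remains.

Resonant orbits are the points where the gradient and the Hessian of
$F$ both vanish. By (\ref{eq:fold}) they lie on the arc $X=0$ and have
$\eta\in S$. Conversely, at an accumulation point of $S$ the functions
$p$ and $q'$ vanish to infinite order, so the corresponding orbit is
resonant. Thus $S$ and $\Sigma$ agree up to a countable set.

At such an accumulation point the cubic term of $F$ is $X^3/3$. The
weight of the point in the $\eta$ integral involves only
$\mathcal{A}_0$, the Hessian, this cubic term, and the tangent
$\dot z\in K$ to the arc. We may therefore evaluate it from
(\ref{eq:reduced}) with that point as the reference orbit. The cubic
term is the cube of a linear form vanishing on $\dot z$, so
\begin{equation}
C|_K=\lambda\,\omega^3,\qquad\omega=\dot z_1z_2-\dot z_2z_1,\qquad
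\dd z_1\dd z_2=\dd\eta\,\dd\omega .
\end{equation}
Since $D_i\omega=-\dot z_i$, Eq.~(\ref{eq:tau0}) fixes $\lambda$:
\begin{equation}
\lambda\,\dot z_1\dot z_2\dot z_3=-r/\Pi^2 .
\label{eq:lambda}
\end{equation}
With $\dot z_i=\ell_ic_i\dot s_i$ we obtain
\begin{equation}
\int e^{ik\lambda\omega^3}\dd\omega
=\frac{\Gamma(\frac13)}{\sqrt3\,|k\lambda|^{1/3}}
=\frac{\Gamma(\frac13)\,\Pi}{\sqrt3\,k^{1/3}}
\left|\frac{c_1c_2c_3}{r}\,\dot s_1\dot s_2\dot s_3\right|^{1/3}.
\end{equation}
Inserting this into (\ref{eq:reduced}) and summing over the patches
proves (\ref{eq:main}).

Suppose now that the boundary is analytic. Locally, $\Sigma$ is a
common zero set of analytic functions on the regular analytic curve
$F_{\xi\xi}=0$. Being compact, it consists of finitely many points and
closed curves. Along a closed curve no $\dot z_i$ vanishes, by
(\ref{eq:lambda}), while their sum is zero. Two vertices would then
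travel around the boundary in opposite senses and would have to meet,
which is impossible. So $\Sigma$ is finite, and (I) is proved.

\subsection{The bifurcation in the circle-to-triangle billiard}

Consider a resonant equilateral orbit with vertices on the mirror axes
of a $C_{3v}$-symmetric billiard, such as 3A in $\Omega_0$. The form
$C|_K$ is invariant under cyclic shifts and under
$(z_1,z_2,z_3)\mapsto-(z_1,z_3,z_2)$. It is therefore a multiple of
$V=-(z_1-z_2)(z_2-z_3)(z_3-z_1)$. As $D_1D_2D_3V=12$, we have
$C|_K=rV/2\Pi^2$.

Put $z_j=(4\Pi I/\sqrt3)^{1/2}\cos(\vartheta+2\pi j/3)$. Then
$\dd I\,\dd\vartheta=\dd z_1\dd z_2/\Pi=c_1c_2\,\dd s_1\dd s_2/\ell_3$
is the symplectic area element at unit momentum. With $r=R_c/2$,
$\Pi=3\sqrt3R_c^3$ and a shift of $\vartheta$,
\begin{equation}
C|_K=-a\,I^{3/2}\cos3\vartheta,\qquad a=\frac{1}{2\sqrt{R_c}} .
\label{eq:a}
\end{equation}
In the units of Ref.~\cite{AB}, this gives for $\Omega_0$
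\begin{equation}
a\sqrt{\hbar kR_0}=\frac{11^{1/4}}{2\sqrt3}=0.5257\ldots,
\end{equation}
to be compared with the value $0.519252$ fitted there to the satellite
orbits. The coefficient depends only on the size of the orbit. The
limit $a\to0$, which Ref.~\cite{AB} identifies with a local
restoration of integrability, is therefore not available for any
boundary of this symmetry.

We now apply (\ref{eq:scaling}) with $\nu_1=\nu_2=1/3$ and use
$\int_0^\infty x^{-1/3}J_0(x)\,\dd x
=2^{-1/3}\Gamma(\frac13)/\Gamma(\frac23)$. For $\chi(L)=1$ the orbit
contributes
\begin{equation}
-\frac{2kL}{\pi}\sin kL\int_0^\infty J_0(kaI^{3/2})\,\dd I
=-\frac{4L}{3\pi}\,\frac{\Gamma(\frac13)}{\Gamma(\frac23)}\,
(2kR_c)^{1/3}\sin kL,
\label{eq:umbilic}
\end{equation}
up to $o(k^{1/3})$. (The prefactor on the left is three times the one
printed in the local approximation of Ref.~\cite{AB}. Our
normalization is checked in Appendix~\ref{app:trace}.)

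For $R_0=1$ the amplitude (\ref{eq:umbilic}) is about $4.8\,k^{1/3}$,
against $1.05\,k^{1/2}$ for the triangles in the unit circle. These
leading terms cross near $k=10^4$. This is consistent with the strong
effect seen in the low-lying spectrum, but asymptotically the circle
prevails.

\section{Billiards with the Maximal Shell Effect}

We prove (II) by inserting the mirrors of Sec.~\ref{sec:family} into
$\Omega_0$ and then removing all orbits that could cancel their
contribution.

\subsection{Inserting a resonant family}
\label{sec:glue}

Near each vertex of 3A, the boundary of $\Omega_0$ is the graph of the
same even function $f(u)$. For small $\varepsilon>0$, let $\Delta(0)$
be the inscribed triangle with
\begin{equation}
(u_1,u_2,u_3)=\varepsilon\,(1,2,-3).
\end{equation}
This displacement lies in $K$, so $\nabla L=O(\varepsilon^2)$. In
other words, the exterior bisectors of $\Delta(0)$ deviate from the
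boundary tangents by angles $O(\varepsilon^2)$.

Solve (\ref{eq:flow}) starting from $\Delta(0)$. By smooth dependence
on the initial triangle, the three mirrors are graphs $h_i(u)$ over
intervals of fixed size, with derivatives bounded uniformly in
$\varepsilon$. At $u=u_i$,
\begin{equation}
h_i-f=0,\qquad h_i'-f'=O(\varepsilon^2),\qquad
h_i''-f''=O(\varepsilon).
\label{eq:match}
\end{equation}
The last estimate holds because both curvatures equal
$1/4R_c+O(\varepsilon)$, that of $h_i$ by (\ref{eq:wojt}).

Let $\Theta$ be a smooth cutoff supported in $(-\frac13,\frac13)$ and
equal to $1$ near $0$. At all three vertices of 3A, replace $f$ by
\begin{equation}
f(u)+e(u)+e(-u),\qquad
e(u)=\sum_i\Theta\Bigl(\frac{u-u_i}{\varepsilon}\Bigr)
\bigl[h_i(u)-f(u)\bigr].
\end{equation}
The six pieces, centered at $\pm\varepsilon$, $\pm2\varepsilon$ and
$\pm3\varepsilon$, have disjoint supports. By (\ref{eq:match}) and
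Taylor's formula, $e^{(j)}=O(\varepsilon^{3-j})$ for $j=0,1,2$.

The new billiard is therefore $C_{3v}$ symmetric, within
$O(\varepsilon)$ of $\Omega_0$ in $C^2$, and positively curved. For
some $\delta>0$ it contains the resonant orbits $\Delta(\eta)$,
$|\eta|\leq3\delta$, and five symmetric copies of this family. All of
them have the length $L_*$. We now fix $\varepsilon$.

\subsection{Removing competing orbits}
\label{sec:sard}

Let $Z$ be a closed $C_{3v}$-invariant subset of the boundary lying
within $O(\varepsilon)$ of the vertices of 3A. Let $b(\theta)\geq0$ be
smooth, invariant, and zero exactly on $Z$. We deform the boundary to
$R(\theta)+\mu b(\theta)$ and claim that, for almost every small
$\mu>0$, \emph{each periodic orbit of length $L_*$ is a triangle with
all vertices in $Z$}.

Let $\mathcal{L}(\mu,\theta_1,\dots,\theta_v)$ be the length of an
inscribed closed polygon. At a periodic orbit,
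\begin{equation}
\partial_\mu\mathcal{L}
=\sum_i2b(\theta_i)\,(\bm{e}_r\cdot\bm{\nu})_i\cos\varphi_i,
\end{equation}
where $\bm{e}_r$ is the radial unit vector and $\bm{\nu}$ the outward
normal. This is positive if some vertex is outside $Z$. The set
$\{\mathcal{L}=L_*,\ \partial_\mu\mathcal{L}>0\}$ is a smooth
manifold, and the periodic orbits in it are the critical points of the
function $\mu$ on it. By Sard's theorem their values of $\mu$ form a
null set, for every $v$.

It remains to consider orbits with all vertices in $Z$, which consists
of three small clusters. A chord within a cluster is nearly tangent to
the boundary, while a chord between clusters meets it at nearly
$60^\circ$. Reflection preserves this angle, so an orbit cannot contain
both kinds. An orbit made of nearly tangent chords would leave its
cluster. Hence all chords have the length $L_*/3+O(\varepsilon)$, and
the total length $L_*$ requires $v=3$. This proves the claim.

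The length $L_*$ is smaller than the perimeter of the billiard. Closed
orbits of bounded length that approach tangency converge to multiples
of the boundary \cite{GM}. Orbits with lengths near $L_*$ therefore
have boundedly many reflections and form a compact set. Consequently,
a sufficiently narrow filter sees only triangles close to those of
length exactly $L_*$, and $g_\chi=\delta g_3+O(k^{-\infty})$.

\subsection{Smooth boundaries}

Take for $Z$ the arcs $P_1([-\delta,\delta])$,
$P_2([-2\delta,2\delta])$ and $P_3([-2\delta,2\delta])$ with their
symmetric images, and fix an admissible $\mu$. Tangents and curvatures
on $Z$ are unchanged. To apply (\ref{eq:main}) we must find all
resonant orbits seen by the filter.

Up to symmetry, a resonant orbit of length $L_*$ has a vertex
$P_i(\eta)\in Z$. By (\ref{eq:wojt}) it has the same angle there as
$\Delta(\eta)$. If $|\eta|\leq\delta$, it is $\Delta(\eta)$. If
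$|\eta|>\delta$, it contains the side $P_2(\eta)P_3(\eta)$, and its
third vertex must be $P_1(\eta)$. That point is no longer on the
boundary, so this case does not occur.

A resonant orbit with length close to $L_*$ is, by compactness, close
to one of those just found. Its vertices $s_2,s_3$ then lie on the
undeformed mirrors. Reflect the chord $s_2s_3$ at both ends, and let
$\tilde L(s_2,s_3)$ be the perimeter of the triangle so obtained. At
$\Delta(\eta)$ any variation of $(s_2,s_3)$ extends to a vector of $K$
for the three mirrors of Sec.~\ref{sec:family}. Such a vector preserves
the reflection law and the length to first order, so $\dd\tilde L=0$
there. Resonance requires
\begin{equation}
\kappa(s_2)\tilde L(s_2,s_3)-2\cos^3\varphi_2(s_2,s_3)=0 .
\end{equation}
At $\Delta(\eta)$ the $s_3$ derivative of the left side is
$6c_2^2\sin\varphi_2\,\partial\varphi_2/\partial s_3\neq0$. The nearby
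solutions thus form a single curve, which is the family $\Delta(\eta)$
itself.

The filter therefore sees exactly six resonant arcs, all of length
$L_*$. Equations (\ref{eq:main}) and (\ref{eq:flow}) give
(\ref{eq:optimal}) with
\begin{equation}
A=\frac{2\sqrt3\,\Gamma(\frac13)}{\pi^2}\,L_*
\int_{-\delta}^{\delta}\Bigl(\frac{2}{r\Pi}\Bigr)^{1/3}\dd\eta>0 .
\end{equation}

\subsection{Analytic boundaries}

Return to the billiard of Sec.~\ref{sec:glue}. Near $\Delta(0)$ the
normal form (\ref{eq:fold}) has $p\equiv0$ and $q\equiv L_*$. Add a
small nonzero multiple of $(u-u_1)^m$ to $h_1$, cut off near $u_1$ and
repeated symmetrically. This changes $F$ by a nonzero multiple of
$z_1^m$, up to terms of order $m+1$. Since $\dot z_1\neq0$ along
$X=0$,
\begin{equation}
F=L_*+\tfrac13X^3+c\,\eta^m+\cdots,\qquad c\neq0,
\label{eq:xm}
\end{equation}
where the omitted terms have weight greater than $1$ for the weights
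$(1/3,1/m)$.

Property (\ref{eq:xm}) depends only on the boundary derivatives up to
order $m$ at the polar angles $\theta_1,\theta_2,\theta_3$ of
$\Delta(0)$. The numbers $\cos3\theta_i$ are distinct and lie in
$(-1,1)$. We truncate the Fourier series of $R(\theta)$ at high order
and restore these derivatives by adding a small Hermite interpolation
polynomial in $\cos3\theta$. We then apply Sec.~\ref{sec:sard} with
\begin{equation}
b(\theta)=\prod_i(\cos3\theta-\cos3\theta_i)^{2m}.
\end{equation}
The resulting $R$ is a polynomial in $\cos3\theta$, and (\ref{eq:xm})
still holds.

Now $Z$ consists of the 18 vertices of $\Delta(0)$ and its copies. By
the remark after (\ref{eq:wojt}), these six triangles are the only
resonant orbits of length $L_*$. The neighborhoods of all other orbits
of this length give $O(k^{1/2})$. For the six triangles we use
(\ref{eq:reduced}) and (\ref{eq:scaling}). The constant
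$\int e^{iX^3/3}\dd X\int e^{ic\eta^m}\dd\eta$ is nonzero, and
$2/3-1/m>1/2$ for $m\geq7$. This gives (\ref{eq:analytic}) and
completes the proof of (II).

\subsection{Comparison with the integrable limits}

The enhancement does not depend on the particular filter. Let
\begin{equation}
\delta\mathcal{N}(k)=\#\{k_j\leq k\}
-\frac{|\Omega|}{4\pi}k^2+\frac{|\partial\Omega|}{4\pi}k,
\end{equation}
and let $\delta g_\gamma$ be the convolution of its derivative with a
normalized Gaussian of any fixed width $\gamma$, as in Ref.~\cite{AB}.
The Fourier transform of $\rho$ has compact support and vanishes near
$0$. Hence $g_\chi$ is the convolution of a Schwartz function with
$\delta\mathcal{N}$, and also of another one with $\delta g_\gamma$.
Integrate the modulus of (\ref{eq:optimal}) over $[5k_0/4,7k_0/4]$, as
in Sarnak's averaging argument \cite{EPT}. The parts of the
convolutions from outside $[k_0,2k_0]$ are negligible, and for all
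large $k_0$
\begin{equation}
\frac1{k_0}\int_{k_0}^{2k_0}|\delta\mathcal{N}|\,\dd k
\geq{\rm const}\cdot k_0^{2/3},\qquad
\frac1{k_0}\int_{k_0}^{2k_0}|\delta g_\gamma|\,\dd k
\geq{\rm const}\cdot k_0^{2/3},
\end{equation}
with positive constants.

For the circle, $\delta\mathcal{N}=O(k^{131/208+\epsilon})$ for every
$\epsilon>0$ \cite{GMWW}. The same bound holds for the equilateral
triangle, whose levels are counted by lattice points in an ellipse
\cite{Huxley}. It carries over to $\delta g_\gamma$. Since
$131/208<0.63$, the shell effect of our billiard exceeds by a power of
$k$ the \emph{entire} fluctuation in either integrable limit. The
analytic examples do so as well when $m\geq28$.

The total energy $E(N)=\sum_{j\leq N}k_j^2$ is affected too: for no
smooth part $e_0N^2+e_1N^{3/2}+e_2N$ is the shell correction
$o(N^{5/6})$. Otherwise
$W(k)=\sum_j(k^2-k_j^2)_+=\max_N[k^2N-E(N)]$ would be a polynomial in
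$k$ plus $o(k^{5/3})$. The level density is $(W'/2k)'$, so two
integrations by parts would give $g_\chi=o(k^{2/3})$, contrary to
(\ref{eq:optimal}).

\section{Discussion of Cavities}

For $d\geq3$, the neighborhood of a non-resonant orbit contributes
$O(k^{3n/2-(n+1)/2})=O(k^{d-3/2})$ to (\ref{eq:BB}), by the rank bound
of Sec.~\ref{sec:second}. In the ball, the triangles form a connected
manifold of dimension $2n-1$ and are non-resonant. The Hessian is thus
non-degenerate transversally, and stationary phase gives exactly this
order, as is well known \cite{BB,EPT}. We show that resonant orbits
give less.

In the plane the exponent $2/3$ arose from a cubic term that is a
perfect cube. For $d\geq3$ the cubic term cannot even have a repeated
factor. Suppose that $C|_K=\Lambda^2\Lambda'$, with linear forms
$\Lambda,\Lambda'$ that may be complex. For each $i$ choose
$(p_i,q_i)\neq(0,0)$ such that $U_i=p_iD_i+q_iD_i'$ annihilates
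$\Lambda$. Then $U_iU_jC=0$ on $K$. Applying $D_l'$ and $D_l$ and
using (\ref{eq:tau0}) and (\ref{eq:tau1}), we find
\begin{equation}
p_iq_j+q_ip_j=0,\qquad\tau_0p_ip_j+\tau_1q_iq_j=0\qquad(i\neq j).
\end{equation}
If some $p_i=0$, these equations force $p_j=q_j=0$, which is excluded.
Otherwise the three ratios $q_i/p_i$ are pairwise opposite, hence all
zero, and the second equation fails. So there is no repeated factor.

A cubic form without repeated factors restricts, on a generic real
two-plane, to a binary cubic with three distinct complex roots. This
is an umbilic ($D_4$) singularity. Duistermaat's estimate \cite{Duis}
states that if a phase in two variables depends smoothly on parameters
and has a $D_4$ point at one parameter value, then its oscillatory
integral over a small neighborhood is $O(k^{-2/3})$, uniformly for
nearby parameters.

Stationary phase in the $n$ directions transverse to $K$ leaves $k^n$
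times an integral over $K$ with a phase of the form (\ref{eq:F}). We
apply the estimate on the chosen two-plane and treat the remaining
coordinates as parameters. The result is
$O(k^{n-2/3})=O(k^{d-5/3})$, which proves (III).

\section{Summary and Conclusions}

The largest contribution that triangular orbits can make to the level
density of a smooth, positively curved billiard is of order $k^{2/3}$
in the plane and $k^{d-3/2}$ in dimension $d\geq3$. Both bounds come
from third derivatives of the length which depend only on the triangle
and which no choice of boundary can remove.

In the billiard of Arita and Brack, the threefold symmetry of the
bifurcating orbit fixes the cubic term completely and limits the
amplitude at the bifurcation to $k^{1/3}$. Moving the resonance to
nearby scalene triangles, while keeping the symmetry of the boundary,
raises the amplitude to $k^{2/3}$. This modification can be switched
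on within an arbitrarily short interval around $\alpha=11/27$. There
is thus a $C_{3v}$-symmetric transition from the circle to the
triangle in which the anomalous shell effect persists as $k\to\infty$.

These statements are asymptotic. The constant $A$ is small when the
modification is small, and we claim no further enhancement among the
lowest levels. The upper bounds concern three reflections only.

\appendix

\section{The trace integral}
\label{app:trace}

We obtain (\ref{eq:BB}) from the standard wave parametrix, using the
Rellich identity as in Ref.~\cite{EPT}. For normalized eigenfunctions
$\psi_j$ it reads
$\int_{\partial\Omega}(\bm{x}\cdot\bm{\nu})(\partial_\nu\psi_j)^2\dd s
=2k_j^2$. The operator taking Dirichlet data of the forward wave
equation to the normal derivative has, for $t>0$, the kernel
\begin{equation}
\mathcal{D}(t,s,s')=-\sum_j\frac{\sin k_jt}{k_j}\,
\partial_\nu\psi_j(s)\,\partial_\nu\psi_j(s').
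\end{equation}
With $\mathcal{W}(t)=\sum_j\cos k_jt$, it follows that
\begin{equation}
\int(\bm{x}\cdot\bm{\nu})\,\mathcal{D}(t,s,s)\,\dd s=2\mathcal{W}'(t),
\qquad
g_\chi(k)=\frac2\pi\Re\int\chi(t)e^{ikt}\mathcal{W}(t)\,\dd t
+O(k^{-\infty}).
\label{eq:rellich}
\end{equation}

Singularities travel along reflected rays and boundary geodesics, so
only closed ones contribute \cite{AM}. Near transversally reflected
rays, geometrical optics is valid to all orders \cite{GM,HZ,EPT}. All
triangular orbits are uniformly transversal. Indeed, one reflection
angle is at most $\pi/6$, and for a positively curved boundary the
cosines at the two ends of a chord are comparable.

For the time dependence $e^{-ikt}$, one flight carries boundary values
to boundary values by an operator $\mathcal{B}$ with the Kirchhoff
kernel
\begin{equation}
\Bigl(\frac{k}{2\pi i\ell}\Bigr)^{n/2}\cos\varphi'\;e^{ik\ell}\,
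[1+O(1/k)].
\end{equation}
Here $\ell$ is the chord length and $\varphi'$ the angle of departure,
and the bracket has a full expansion in $1/k$. Each reflection gives a
factor $-1$. At the third arrival, the incident and reflected waves
together have the normal derivative $2ik\cos\varphi\,\mathcal{B}^3$ to
leading order.

In (\ref{eq:rellich}), the factor $\chi(t)$ becomes $\chi(L)$ and the
time derivative becomes $-ik$, each up to a series in $1/k$. This
yields (\ref{eq:BB}) with the leading amplitude
$2c_1(\bm{x}\cdot\bm{\nu})_1\,\chi(L)c_1c_2c_3\Pi^{-n/2}$. We average
it over cyclic relabelings. On an orbit, Euler's relation for the
homogeneous function $L$ gives
$\sum_i2c_i(\bm{x}\cdot\bm{\nu})_i=L$, and (\ref{eq:A0}) follows.

As a check, take the unit circle. The critical set consists of two
circles of length $2\pi\sqrt3$, and the two nonzero Hessian
eigenvalues equal $-3\sqrt3/4$. Equation (\ref{eq:BB}) gives
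$4(k/3\pi)^{1/2}\sin^{3/2}(\pi/3)\sin(kL+\pi/4)$, the known triangular
term of the disk \cite{BrackText}.

\section{Expansion of the length}
\label{app:length}

Let $(i,j,l)$ be cyclic, $x_i=c_iu_i$ and $\sigma_i=\sin\varphi_i$. We
use the triangle identities
\begin{equation}
c_i^2=\frac{L(L-2\ell_i)}{4\ell_j\ell_l},\qquad
(L-2\ell_i)\,t_i=2r,\qquad
\sigma_ic_i=\frac{rL\ell_i}{2\Pi}.
\label{eq:tri}
\end{equation}
When the vertices move, the vector from $P_i$ to $P_j$ changes by
$X_\parallel$ along itself, by $X_\perp$ perpendicular to itself in
the plane of the orbit, and by $Y$ out of that plane, where
\begin{equation}
X_\parallel=t_jx_j-t_ix_i-c_if_i-c_jf_j,\qquad
X_\perp=x_i+x_j+\sigma_jf_j-\sigma_if_i,\qquad
Y=y_j-y_i .
\end{equation}
Through third order its length is
\begin{equation}
\ell_l+X_\parallel+\frac{X_\perp^2+|Y|^2}{2\ell_l}
-\frac{X_\parallel(X_\perp^2+|Y|^2)}{2\ell_l^2}.
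\end{equation}
In the sum over the three sides the linear terms cancel, and
\begin{equation}
Q=\sum_{\rm cyc}\frac{(x_i+x_j)^2+|y_j-y_i|^2}{2\ell_l}
-2\sum_ic_if_i^{(2)} .
\end{equation}
Subtracting $[(\sum\ell_ix_i)^2-|\sum\ell_iy_i|^2]/2\Pi$ from the
first sum removes all its mixed terms. It leaves
$(L-2\ell_i)x_i^2/2\ell_j\ell_l+L\ell_i|y_i|^2/2\Pi=2c_if_i^*$ at each
vertex. This proves (\ref{eq:Q}).

At a resonant orbit, (\ref{eq:tri}) gives
$\sigma_if_i^{(2)}=g_i$ with
$g_i=\ell_i(2rx_i^2+Lt_i|y_i|^2)/4\Pi$. The cubic term is then
$C=-2\sum_ic_if_i^{(3)}+C_1+C_2$, where
\begin{equation}
C_1=\sum_{\rm cyc}\frac{(x_i+x_j)(g_j-g_i)}{\ell_l},\qquad
C_2=\sum_{\rm cyc}\frac{(t_ix_i-t_jx_j)
\bigl[(x_i+x_j)^2+|y_j-y_i|^2\bigr]}{2\ell_l^2}.
\end{equation}
The terms $f_i^{(3)}$ drop out of (\ref{eq:tau0}) and (\ref{eq:tau1}).
The two zeros in (\ref{eq:tau1}) follow because $C_1$ and $C_2$ are
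even in $y$.

The operator $D_1D_2D_3$ maps $x_i^2x_j$ to $2/\ell_i^2\ell_j$ and
$x_ix_j^2$ to $-2/\ell_i\ell_j^2$. The mixed in-plane terms that one
side contributes to $C_1$ and $C_2$ are, respectively,
\begin{equation}
\frac{r(\ell_jx_ix_j^2-\ell_ix_i^2x_j)}{2\Pi\ell_l},\qquad
\frac{(2t_i-t_j)x_i^2x_j+(t_i-2t_j)x_ix_j^2}{2\ell_l^2}.
\end{equation}
They give $-2r/\Pi^2$ and
$[\ell_j(2t_i-t_j)+\ell_i(2t_j-t_i)]/\Pi^2$. Summing over the sides,
\begin{equation}
\Pi^2D_1D_2D_3C=-6r+2\sum_i(L-2\ell_i)\,t_i=6r,
\end{equation}
which is (\ref{eq:tau0}).

Finally, $D_1$ differentiates along $x=(0,-1/\ell_2,1/\ell_3)$, while
$D_2'$ and $D_3'$ differentiate along $y=(1/\ell_1,0,-1/\ell_3)$ and
$y=(-1/\ell_1,1/\ell_2,0)$. In $C_1$ only the terms containing $g_1$
survive, and $\Pi^2D_1D_2'D_3'C_1=-Lt_1$. The sides $(1,2)$, $(2,3)$
and $(3,1)$ contribute to $\Pi^2D_1D_2'D_3'C_2$ the amounts
\begin{equation}
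-t_2(\ell_1+\ell_2),\qquad-(t_2\ell_3+t_3\ell_2),\qquad
-t_3(\ell_1+\ell_3).
\end{equation}
The total is $-L(t_1+t_2+t_3)$. It is invariant under cyclic
relabeling, which proves (\ref{eq:tau1}).

\end{document}
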